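\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{On the local statistics of the singular values of Gaussian block-Hankel large random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be the $ML\times N$ matrix obtained by stacking $M$ independent $L\times N$ Hankel matrices built from complex Gaussian white noise, where $ML/N\to c_*\in(0,\infty)$. We assume only that $L=O(N^\alpha)$ for some $\alpha<1$, so that $W$ may contain as few as $N^{1+\epsilon}$ independent variables. We prove that, in the bulk, the Marcenko-Pastur law holds on all scales above $N^{-1+\epsilon}$, that the singular vectors are completely delocalized, and that the local statistics of the eigenvalues of $WW^*$ converge to those of the sine process. The proof combines a conservation law, which comes from the shift structure of $W$, with the invariance of white noise under lossless multichannel filters.
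\end{abstract}

\section{Introduction}

\subsection{The addressed problem and the results}

Let $(w_{m,n})$ be independent circular complex Gaussian variables of variance $1/N$. For $1\le m\le M$, let $W^{(m)}$ be the $L\times N$ Hankel matrix with entries $w_{m,i+j-1}$, and let
\[
W=\big(W^{(1)T},\dots,W^{(M)T}\big)^T .
\]
Throughout the paper,
\begin{equation}\label{regime}
c_N=\frac{ML}{N}\to c_*\in(0,\infty),\qquad L=O(N^\alpha)\quad\text{for some }\alpha<1 .
\end{equation}
We study $WW^*$ at the scale $1/N$ of the spacing between its eigenvalues. Inside the support of the Marcenko-Pastur distribution, we show that:
\begin{itemize}
\item the resolvent is close to its deterministic equivalent down to the scale $N^{-1+\epsilon}$, and all the singular vectors of $W$ are delocalized;
\item the rescaled eigenvalues converge to the sine process, as they do for a matrix with i.i.d.\ Gaussian entries.
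\end{itemize}

\subsection{Motivation}

Up to a permutation of its rows, $W$ is the noise part of the matrix formed by stacking $L$ consecutive samples of an $M$-variate time series. Subspace methods for detection and estimation use the singular values and vectors of that matrix, see \cite{Lou}. Each sample appears in it up to $L$ times, and the basic question is whether this repetition leaves a trace in the spectrum.

The Marcenko-Pastur law shows that there is no trace on the macroscopic scale when $M\to\infty$. On the microscopic scale the answer is less clear. For $L=1$, $WW^*$ is a Wishart matrix and has sine statistics. For a single Toeplitz or Hankel block, simulations show other statistics, intermediate between those of the sine and Poisson processes \cite{BG}. As observed in \cite{BG}, the Fourier transform produces couplings that decay like the inverse of the distance, which is the critical decay for localization in dimension one \cite{MFDQS}. The same decay is present in $W$. Our results say that $N^\epsilon$ blocks are enough to restore the Wishart behaviour.

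\subsection{On the literature}

Loubaton \cite{Lou} proved the Marcenko-Pastur law for $WW^*$ when $M\to\infty$. He also proved the absence of outliers when $\alpha<2/3$, and conjectured that this exponent is optimal. The global law was extended to coloured series in \cite{LM}. The general inequalities of \cite{BBvH}, refined in \cite{BKNPW}, apply to $W$, whose entries have a covariance matrix of norm $L/N$. They show that the largest eigenvalue converges to the right edge as soon as $M/(\log N)^3\to\infty$. None of these works reaches the scale of the eigenvalue spacing.

Bulk universality for correlated entries is known under a mean-field hypothesis and a decay of correlations \cite{AEK,EKS}. These fail here: the entries of $W$ are exactly equal along long antidiagonals. Beyond the mean-field case, delocalization and universality have recently been proved for band matrices with independent entries, see \cite{YY,ER}. For Toeplitz matrices, local statistics and localization are the subject of conjectures of Sen and Vir\'ag \cite{SV}. We are not aware of an earlier local law or bulk universality theorem for $W$ with $L\to\infty$.

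Several of our tools are borrowed. The estimate of high moments by integration by parts and the induction on scales follow \cite{HKR}, and the use of characteristics follows \cite{vSW}. Eigenvector equidistribution is deduced from traces of two resolvents as in \cite{CES,YY}. The moment bound of Lemma \ref{mom} is the argument of \cite{BMP}. The idea that loop equations characterize the local statistics, through differential equations for ratios of characteristic polynomials, is due to Bourgade and Huang \cite{BH}; we include a proof of the case that we need. The main new ingredient is Section \ref{gauge}.

\subsection{Overview of the paper}

Put $Q(z)=(WW^*-z)^{-1}$ and $\tilde Q(z)=(W^*W-z)^{-1}$. Let $t_N,\tilde t_N$ be the Stieltjes transforms that solve
\[
t_N=\frac{-1}{z(1+\tilde t_N)},\qquad \tilde t_N=\frac{-1}{z(1+c_Nt_N)} .
\]
We write $\lambda_j$ for the eigenvalues of $WW^*$, and $u_j,v_j$ for the unit left and right singular vectors of $W$. The \emph{bulk} is the open interval $((1-\sqrt{c_*})^2,(1+\sqrt{c_*})^2)$. The symbol $\prec$, defined below, denotes a bound that holds with very high probability up to factors $N^\epsilon$.

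\begin{theorem}\label{local}
Assume \eqref{regime}. Let $I$ be a compact interval of the bulk and let $\epsilon>0$. Consider deterministic unit vectors $v,v'\in\C^N$ and $u=e_m\otimes f$, $u'=e_{m'}\otimes f'$ in $\C^M\otimes\C^L$. Uniformly in these vectors, in $\re z\in I$ and in $N^{-1+\epsilon}\le\im z\le1$,
\[
|u^*(Q-t_N)u'|+|v^*(\tilde Q-\tilde t_N)v'|+|u^*QWv|\prec\Phi(z):=\Big(\frac1M+\frac1{N\im z}\Big)^{1/2}.
\]
Moreover, $\max_{j:\lambda_j\in I}\big(|u^*u_j|^2+|v^*v_j|^2\big)\prec 1/N$.
\end{theorem}

The mean density of eigenvalues at $E$ is approximated by $N\rho_N(E)$, where
\[
\pi\rho_N(E)=\frac{\sqrt{4c_NE-(E+c_N-1)^2}}{2E}.
\]
The sine process is the determinantal point process with kernel $\frac{\sin\pi(x-y)}{\pi(x-y)}$.

\begin{theorem}\label{main}
Assume \eqref{regime}. Let $E_0$ belong to the bulk, let $\epsilon>0$, and let $\ell_N\to0$ with $\ell_N\ge N^{-1+\epsilon}$. Let $E$ be uniform on $[E_0-\ell_N,E_0+\ell_N]$ and independent of $W$. Then
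\[
\sum_j\delta_{N\rho_N(E)(\lambda_j-E)}
\]
converges in distribution to the sine process, and all its correlation measures converge vaguely. If $L\ge N^\epsilon$, the same holds at the fixed energy $E=E_0$.
\end{theorem}

We do not treat non-Gaussian series, nor $M=N^{o(1)}$. In particular the case of a single block remains open.

In Section \ref{prelim}, $W$ is written as the compression of a block-circulant matrix, and its resolvent is extended to a matrix $T$ that also involves the rows and columns outside the observation window. Section \ref{flow} shows that all entries of $T$ are controlled by the mean square of its entries between different series at a given frequency.

Section \ref{gauge} bounds this mean square. A conservation law shows that a certain flux through the two ends of the window is small. Invariance under lossless filters shows that this flux measures the deviation of the mean square from its average over all frequencies. That average is known from the resolvent identity.

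These two estimates improve each other, which gives Theorem \ref{local} in Section \ref{boot}. Section \ref{que} shows that most singular vectors are equidistributed in frequency. This yields the microscopic loop equations in Section \ref{loop}, and they are solved in Section \ref{sine}.

\subsection{General notations and definitions}

Constants, including those in $\lesssim$ and $\asymp$, do not depend on $L,M,N,z$. We write $c=c_N$ and $X(u,u')=u^*Xu'$. The operator and trace norms are $\|\cdot\|$ and $\|\cdot\|_1$.

\paragraph{Stochastic domination.} We write $X\prec Y$ if, for all $\epsilon,D>0$ and $N$ large, $\mathbb P(|X|>N^\epsilon Y)\le N^{-D}$, uniformly in the deterministic parameters. All our variables have moments bounded by powers of $N$. For deterministic $Y\ge N^{-C}$, $X\prec Y$ is therefore equivalent to $\|X\|_{L^p}\le N^\epsilon Y$ for all $p,\epsilon$ and $N$ large. Such bounds can be summed and integrated. By a union bound on a fine grid, they hold simultaneously in the time and spectral parameters used below.

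\begin{lemma}\label{stein}
Let $(D_k)$ be finitely many derivations. Suppose that $\E[XF]=\sum_k\E[\chi_kD_kF]$ for $F=X^{p-1}\bar X^p$ and all $p\ge1$. If $\sum_k|\chi_k|(|D_kX|+|D_k\bar X|)\prec\Delta^2$ with $\Delta\ge N^{-C}$ deterministic, then $X\prec\Delta$.
\end{lemma}
\begin{proof}
By H\"older's inequality, $\|X\|_{L^{2p}}^{2p}\le pN^\epsilon\Delta^2\|X\|_{L^{2p}}^{2p-2}$.
\end{proof}

Summation by parts shows that if $(\theta_l)_{l\in\mathbb Z/K\mathbb Z}$ has supremum and total variation at most $A$, then
\begin{equation}\label{bv}
\frac1K\sum_{x}\Big|\sum_l\theta_le^{2\pi\ii lx/K}\Big|\lesssim A\log K .
\end{equation}

\paragraph{The Marcenko-Pastur equations.} Let $\zeta=\sqrt z\in\C^+$, $\gamma_r=\zeta t_N$ and $\gamma_c=\zeta\tilde t_N$. Then
\[
-1/\gamma_r=\zeta+\gamma_c,\qquad -1/\gamma_c=\zeta+c\gamma_r .
\]
Put $\nu=c\gamma_r^2\gamma_c^2$. For $\re z\in I$ and $0<\im z\le1$,
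\begin{equation}\label{mp}
|\gamma_r|\asymp|\gamma_c|\asymp\im\gamma_r\asymp\im\gamma_c\asymp1,\qquad|\nu|\le1,\qquad|1-\nu|\gtrsim1 .
\end{equation}
Indeed, these functions extend continuously to $I$, and $|\nu|<1$ on $\C^+$ \cite{Lou}. Also, $\gamma_r\gamma_c$ is a root of $cX^2+(1+c-z)X+1$, which has no real root when $z\in I$.

\section{Preliminaries}\label{prelim}

\paragraph{Circulant embedding.} After reversing the order of the columns, we may assume that $W^{(m)}_{ij}=w_m(i-j)$. Let $K=4N$ and extend each $w_m$ to an i.i.d.\ sequence on $\mathbb Z_K=\mathbb Z/K\mathbb Z$. Stacking the corresponding circulant matrices gives a map $\mathbf W$ from the \emph{column space} $\ell^2(\mathbb Z_K)$ to the \emph{row space} $\C^M\otimes\ell^2(\mathbb Z_K)$.

Let $d_x(i)=K^{-1/2}e^{2\pi\ii ix/K}$, $x\in\mathbb Z_K$, be the Fourier basis. On the direct sum of the row and column spaces,
\[
H=\begin{pmatrix}0&\mathbf W\\ \mathbf W^*&0\end{pmatrix}=2\sum_{m,x}\big(\xi_{m,x}h_{m,x}+\bar\xi_{m,x}h_{m,x}^*\big),\qquad h_{m,x}=(e_m\otimes d_x)d_x^*,
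\]
where the $\xi_{m,x}$ are independent standard complex Gaussian variables.

Let $U$ be the cyclic shift, $Ue_i=e_{i+1}$. A \emph{multiplier} is a function of $U$. Two symmetries are essential.
\begin{itemize}
\item[(S1)] A multiplier, acting simultaneously on each series and on the column space, commutes with $H$.
\item[(S2)] The law of $H$ is unchanged if each vector $(\xi_{m,x})_{m\le M}$ is multiplied by a deterministic unitary matrix that depends on $x$.
\end{itemize}

Let $P$ and $P_N$ be the projections on the coordinates $1,\dots,L$ and $1,\dots,N$, and let $\Pi=(I_M\otimes P)\oplus P_N$. Then $\Pi H\Pi$ is the Hermitization of $W$. We use the unit vectors
\[
a_x=\sqrt{K/L}\,Pd_x,\qquad a_x^m=e_m\otimes a_x,\qquad b_x=2P_Nd_x .
\]
A deterministic vector of norm at most $1$ is \emph{admissible} in two cases: it lies in the column space, or it equals $e_m\otimes f$ with $f$ supported on at most $L$ consecutive sites of $\mathbb Z_K$. It is \emph{foreign to $m$} if it lies in the column space or in a series $m'\ne m$.

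\paragraph{The extended resolvent.} Until the end of Section \ref{boot}, we fix $z$ as in Theorem \ref{local} and put $\eta=\im z$. Let $H_s$, $0\le s\le1$, be obtained by replacing the $\xi_{m,x}$ by standard complex Brownian motions. Let $\gamma$ act as $\gamma_r$ on the row space and as $\gamma_c$ on the column space. Let $\mu$ act as $\gamma_c$ on the row space and as $c\gamma_r$ on the column space. Put
\[
Z_s=\zeta+(1-s)\mu,\qquad V_s=Z_s^{-1}\Pi,\qquad\eta_s=\eta+1-s .
\]
Then $Z_s+s\mu=-1/\gamma$. Both values of $Z_s$ have modulus of order $1$ and imaginary part of order $\eta_s$.

Let $G_s$ be the inverse of $\Pi H_s\Pi-Z_s$ on the range of $\Pi$, extended by zero. We define
\[
T_s=H_s(1-V_sH_s)^{-1}=H_s-H_sG_sH_s,\qquad T_s^0=-s\mu(1+s\mu V_s)^{-1},
\]
and often omit $s$. One checks that
\begin{equation}\label{GT}
(1-VH)^{-1}=1+VT,\qquad G=-V-VTV,\qquad\gamma\Pi=-V-VT^0V .
\end{equation}
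The matrix $T^0$ is bounded and diagonal. If $T'$ is defined from the same $H$ and another $V'$, then
\begin{equation}\label{res}
T-T'=T'(V-V')T=T(V-V')T' .
\end{equation}
The choice $V'=V^*$ gives, for every vector $u$,
\begin{equation}\label{ward}
\|\Pi Tu\|^2+\|\Pi T^*u\|^2\lesssim|T(u,u)|/\eta_s .
\end{equation}
The matrix $T^*$ is obtained by conjugating $\zeta,\gamma,\mu$, so all our estimates apply to it as well.

If $u$ is foreign to every $m\ne m_0$, then (S2) shows that the vector $(T(a_x^m,u))_{m\neq m_0}$ has a unitarily invariant law. Hence
\begin{equation}\label{sphere}
|T(a_x^m,u)|^2\prec\frac1M\sum_{m'\ne m_0}|T(a_x^{m'},u)|^2\qquad(m\ne m_0).
\end{equation}

Finally, let $\mathcal S(X)=\E[H_1XH_1]$ for deterministic $X$. The matrix $\mathcal S(G)$ is the multiplier with symbol $g_c$ on each series and $cg_r$ on the column space, where
\[
g_c(x)=G(b_x,b_x),\qquad g_r(x)=\frac1M\sum_mG(a_x^m,a_x^m).
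\]

\section{Control of $T-T^0$ by the entries between different series}\label{flow}

\begin{proposition}\label{P1}
Let $s_1\le1$, $\kappa\ge1$ and $\Psi\ge M^{-1/2}$, with $\kappa^2\Psi\le N^{-\delta}$ for some $\delta>0$. Assume that, for $s\le s_1$ and all admissible $u,u'$,
\begin{equation}\label{hyp}
T(u,u')\prec\kappa,\qquad|T(a_x^m,u)|+|T(u,a_x^m)|\prec\Psi\ \text{ if $u$ is foreign to }m .
\end{equation}
Then $(T-T^0)(u,u')\prec\kappa^2\Psi$ for $s\le s_1$ and all admissible $u,u'$.
\end{proposition}

\begin{proof}
\textbf{First step: integration by parts.} We call $(p,p')$ a basic pair if it equals $(b_x,b_{x'})$ or $(a_x^m,a_{x'}^m)$. In this proof, $d_x$ means $e_m\otimes d_x$ when it is paired with $p=a^m_{x'}$. By \eqref{bv},
\begin{equation}\label{l1}
\sum_x|p^*d_x|\,\|\Pi d_x\|\lesssim\log N .
\end{equation}
Let
\[
D=\Pi\big(H+s\mathcal S(G)\big)G=\Pi+\big(Z+s\Pi\mathcal S(G)\big)G .
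\]
Gaussian integration by parts gives
\[
\E[D(p,p')F]=2s\sum_{m,x}\E\Big[(h_{m,x}G)(p,p')\frac{\partial F}{\partial\bar\xi_{m,x}}+(h_{m,x}^*G)(p,p')\frac{\partial F}{\partial\xi_{m,x}}\Big].
\]
By \eqref{GT} and \eqref{hyp}, the mixed entries $G(a_x^m,b_{x'})$ and $G(b_{x'},a_x^m)$ are $\prec\Psi$. Together with \eqref{l1} and $K/L\asymp M$, this shows that the moduli of the coefficients of the derivatives of $F$ have a sum $\prec\sqrt M\,\Psi$.

For a basic pair, a derivative of $G(p,p')$ is $O(M^{-1/2})$ times a product of two entries of $G$, one of which is mixed. It is therefore $\prec\kappa\Psi/\sqrt M$. The same bound follows for the derivatives of $g_r$ and $g_c$. By the second expression of $D$ and \eqref{l1}, the derivatives of $D(p,p')$ are $\prec\kappa^2\Psi/\sqrt M$. Lemma \ref{stein} now gives
\[
D_*:=\sup_{s\le s_1}\max_{(p,p')}|D(p,p')|\prec\kappa\Psi .
\]

\textbf{Second step: stability.} Put $\Sigma=\mathcal S(G)-\mu$ and $\Lambda=\max_{(p,p')}|(G-\gamma)(p,p')|$, so that $\|\Sigma\|\lesssim\Lambda$. We have $G-\gamma\Pi=\gamma(s\Pi\Sigma G-D)$. Expanding $\Sigma$ in the Fourier basis and using \eqref{l1},
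\begin{equation}\label{lin}
(G-\gamma)(p,p')=s(\gamma^2\Sigma)(p,p')+O(\Lambda^2\log N+D_*).
\end{equation}
Let $F_n$ be the Fej\'er averaging operator on functions of $x$, whose Fourier coefficients are $(1-|l|/n)_+$. For $p=p'$, \eqref{lin} reads
\[
g_c-\gamma_c=sc\gamma_c^2F_N(g_r-\gamma_r),\qquad g_r-\gamma_r=s\gamma_r^2F_L(g_c-\gamma_c),
\]
up to the same error. By \eqref{mp}, $|1-y\nu|\gtrsim1$ for all $y\in[0,1]$. The Fourier coefficients of $(1-s^2\nu F_NF_L)^{-1}$ are thus bounded and have bounded variation. By \eqref{bv}, this operator has norm $O(\log N)$ on $\ell^\infty$.

This bounds $\|\Sigma\|$, and \eqref{lin} then gives $\Lambda\lesssim(\log N)^2(\Lambda^2+D_*)$. Since $\Lambda$ is continuous in $s$ and vanishes at $s=0$, we conclude that $\sup_{s\le s_1}\|\Sigma\|\prec\kappa\Psi$.

\textbf{Third step: general vectors.} Let $\Omega=1+VT$ and $\Omega'=1+TV$. Since $\dot V=\mu V^2$, It\^o's formula gives
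\[
dT=\Omega'\,dH\,\Omega-\Omega'\Sigma\Omega\,ds-(\mu+TV\mu+\mu VT)\,ds .
\]
Also $\dot T^0=-\mu-2\mu VT^0$, and $T=T^0=0$ at $s=0$.

We may assume that each of $u,u'$ lies in the range of $\Pi$ or of $1-\Pi$. Then $(T-T^0)(u,u')$ solves a scalar linear equation with a bounded deterministic coefficient. It is driven by $q^*(dH-\Sigma\,ds)q'$, where $q=\Omega'^*u$ and $q'=\Omega u'$.

By \eqref{ward}, $\|q\|^2+\|q'\|^2\prec\kappa/\eta_s$. The drift is therefore $\prec\kappa^2\Psi/\eta_s$. A unit vector $f$ supported on $L$ sites satisfies $|d_x^*f|^2\le L/K$, so \eqref{hyp} implies
\[
\max_x\sum_m|(e_m\otimes d_x)^*q|^2\prec\frac LK(\kappa^2+M\Psi^2)\lesssim\kappa^2\Psi^2,
\]
and the same holds for $q'$. The quadratic variation of the martingale part thus grows at a rate $\prec\kappa^3\Psi^2/\eta_s$. As $\int_0^1ds/\eta_s\lesssim\log N$, the Burkholder inequality completes the proof.
\end{proof}

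\section{Control of the entries between different series}\label{gauge}

The time $s$ is fixed in this section.

\begin{proposition}\label{P2}
Let $M^{-1/2}\le\Phi\le1$, and assume that $(T-T^0)(u,u')\prec\Phi$ for all admissible $u,u'$. Let $u$ be admissible and foreign to every $m\ne m_0$. Then, for every $x$,
\begin{equation}\label{flat}
\frac1M\sum_{m\ne m_0}\Big(|T(a_x^m,u)|^2-\frac1L\sum_{i=1}^L|T(e_m\otimes e_i,u)|^2\Big)\prec\frac1M+\Phi^{9/4}.
\end{equation}
Consequently $|T(a_x^m,u)|^2\prec M^{-1}+(N\eta_s)^{-1}+\Phi^{9/4}$ for $m\ne m_0$.
\end{proposition}

The last assertion follows from \eqref{flat}, \eqref{ward} and \eqref{sphere}. We now prove \eqref{flat}.

Let $y=Tu$, with components $y_m\in\ell^2(\mathbb Z_K)$ in the row space. Let $T^{mm'}$ be the blocks of $T$ in that space, and let $v$ be the value of $Z_s^{-1}$ on it. Define operators on $\ell^2(\mathbb Z_K)$ by
\[
J=\frac1{M-1}\sum_{m\ne m_0}y_my_m^*,\qquad\hat T=\frac1{M-1}\sum_{m\ne m_0}T^{mm},
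\]
\[
C=(1+s\gamma_cvP)^{-1}=1-P-\gamma_rv^{-1}P,\qquad Y=C^{-1}J(C^*)^{-1}.
\]
The diagonal blocks of $T^0$ in the row space are equal to $-s\gamma_cC$. We shall see that $Y$ behaves like a Toeplitz matrix.

Divide $\mathbb Z_K$ into arcs of length $L$, with possibly one shorter arc. Let $\|f\|_\star$ be the sum of the Euclidean norms of the restrictions of $f$ to these arcs. For deterministic $f,g$ with $\|f\|_\star,\|g\|_\star\le1$, the hypothesis gives
\begin{equation}\label{apr}
f^*y_m\prec\Phi\ \ (m\ne m_0),\qquad T^{mm'}(f,g)\prec\Phi+\mathbf 1_{m=m'},\qquad J(f,g),\,Y(f,g)\prec\Phi^2 .
\end{equation}

\begin{lemma}\label{G1}
Let $1\le n\le L$ and $\beta\in\C$ with $|\beta|=1-\frac1{2n}$. If $f,g$ are deterministic and supported on arcs of length $O(L)$, then
\[
(UYU^*-Y)(f,g)\prec n\Phi^{5/2}\,\|(1-\beta U)f\|\,\|(1-\beta U)g\| .
\]
\end{lemma}

\begin{proof}
Let $R=(1-\beta U)^{-1}$. The operators $R$ and $R^*$ multiply $\|\cdot\|_\star$ by at most $O(n)$. Moreover
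\begin{equation}\label{rk2}
[R,P]=\beta R\,(e_{L+1}e_L^*-e_1e_0^*)\,R,\qquad\|Re_i\|_\star+\|R^*e_i\|_\star\lesssim\sqrt n .
\end{equation}

For $m,m'\ne m_0$, let $\Theta$ be $e_me_{m'}^*\otimes R$ on the row space and zero on the column space. Let $D_{mm'}$ be the derivation on functions of $H$ defined by $D_{mm'}H=[\Theta,H]$. It is a complex linear combination of two generators of the symmetry (S2). Hence $\E[D_{mm'}F]=0$ for every smooth $F$ that is polynomially bounded together with its derivatives. Differentiating the definition of $T$ gives
\begin{equation}\label{DT}
D_{mm'}T=[\Theta,T]-T[\Theta,V]T ,
\end{equation}
and the same formula holds for $T^*$, with $V^*$ in place of $V$.

Take $\|f\|_\star,\|g\|_\star\le1$ and put $F_{mm'}=(f^*y_m)(y_{m'}^*g)$. Since $\Theta u=\Theta^*u=0$, \eqref{DT} gives
\begin{align*}
\Xi&:=\frac1{(M-1)^2}\sum_{m,m'\neq m_0}D_{mm'}F_{mm'}\\
&=f^*\Big[\big(R-v\hat T[R,P]\big)J-J\big(R+\bar v[R,P]\hat T^*\big)\Big]g .
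\end{align*}
By the Leibniz rule,
\[
\E[\Xi F]=-(M-1)^{-2}\sum_{m,m'\neq m_0}\E[F_{mm'}D_{mm'}F].
\]

We apply Lemma \ref{stein}. For $k\ne m_0$ and $\|f_1\|_\star,\|g_1\|_\star\le1$, it follows from \eqref{apr}, \eqref{rk2} and \eqref{DT} that
\[
D_{mm'}(f_1^*y_k)\prec n\Phi(\Phi+\mathbf 1_{k=m}),\qquad D_{mm'}T^{kk}(f_1,g_1)\prec n(\Phi^2+\mathbf 1_{k\in\{m,m'\}}).
\]
The same bounds hold for the complex conjugates, with $m$ and $m'$ exchanged. Averaging over $k$ and using $1/M\le\Phi^2$, we get
\[
D_{mm'}J(f_1,g_1)\prec n\Phi^3,\qquad D_{mm'}\hat T(f_1,g_1)\prec n\Phi^2 .
\]
By \eqref{rk2}, $\Xi$ is a sum of six terms. Each is an entry of $J$, possibly multiplied by an entry of $\hat T$ or $\hat T^*$, and the product of the $\star$-norms of its vectors is $O(n)$. Hence $D_{mm'}\Xi$ and $D_{mm'}\bar\Xi$ are $\prec n^2\Phi^3$. As $F_{mm'}\prec\Phi^2$, Lemma \ref{stein} gives $\Xi\prec n\Phi^{5/2}$.

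Replacing $\hat T$ by $-s\gamma_cC$ changes $\Xi$ by a term $\prec n\Phi^3$. From $C^{-1}=1+s\gamma_cvP$ we obtain
\[
R+s\gamma_cv\,C[R,P]=CRC^{-1},\qquad R-s\bar\gamma_c\bar v\,[R,P]C^*=(C^*)^{-1}RC^* .
\]
After this replacement, the bracket in $\Xi$ is therefore $C[R,Y]C^*$. Since $(C^*)^{-1}$ is bounded for $\|\cdot\|_\star$, we have proved that
\[
[R,Y](f,g)\prec n\Phi^{5/2}\|f\|_\star\|g\|_\star .
\]
Finally, $[R,Y]=\beta R(UYU^*-Y)UR$. We apply the last bound to $(1-\beta U)^*f$ and $(1-\beta U)U^*g$. The $\star$-norms of these vectors are comparable to their Euclidean norms, and $1-\beta U$ is normal. The lemma follows.
\end{proof}

\begin{lemma}\label{G2}
Let $B$ be a deterministic matrix whose rows and columns are supported in $[1-L,2L]$. Assume that the sum of its entries along each diagonal is zero. Then $\Tr(BY)\prec\|B\|_1\Phi^{9/4}$.
\end{lemma}

\begin{proof}
We first show that, for unit vectors $f,g$ supported on arcs of length $O(L)$ and all $k\ge0$,
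\begin{equation}\label{shift}
(U^{-k}YU^k-Y)(f,g)\prec(1+k/L)\Phi^{5/2}.
\end{equation}
Put $X=UYU^*-Y$. The left side equals $-\sum_{j=1}^kX(U^jf,U^jg)$.

Call a real sequence $h$ a bump of scale $n$ if it is supported on an interval of length $O(n)$ and its increments are $O(1/n)$. The indicator of $[1,k]$ is a sum of $O(\log N+k/L)$ bumps of scales $n\le L$: use piecewise linear hats whose widths double with the distance to the nearest endpoint, until they reach $L$.

Let $h$ be one of these bumps. Let $\tilde h$ be a bump of the same scale that equals $1$ on the support of $h$. For $\theta\in[0,1]$, put
\[
f_\theta=\sum_jh(j)e^{2\pi\ii j\theta}U^jf,\qquad g_\theta=\sum_j\tilde h(j)e^{2\pi\ii j\theta}U^jg,\qquad\beta_\theta=\Big(1-\frac1{2n}\Big)e^{2\pi\ii\theta}.
\]
Then $\sum_jh(j)X(U^jf,U^jg)=\int_0^1X(f_\theta,g_\theta)\,d\theta$. By Parseval's identity,
\[
\int_0^1\|(1-\beta_\theta U)f_\theta\|^2d\theta=\sum_j\Big|h(j)-\Big(1-\frac1{2n}\Big)h(j-1)\Big|^2\lesssim\frac1n,
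\]
and the same holds for $g_\theta$. Lemma \ref{G1} and the Cauchy-Schwarz inequality show that each bump contributes a term $\prec\Phi^{5/2}$. This proves \eqref{shift}.

Let $B'$ be the compression of $\sum_{k=0}^{3L}U^kBU^{-k}$ to $[1-L,2L]$. Then $\|B'\|_1\lesssim L\|B\|_1$. Because the diagonal sums of $B$ vanish, $B=B'-UB'U^*$. For every integer $p\ge1$, it follows that
\[
\Tr(BY)=\frac1p\Tr\big((B'-U^pB'U^{-p})Y\big)-\frac1p\sum_{k=0}^{p-1}\Tr\big(B(U^{-k}YU^k-Y)\big).
\]
We use the singular value decompositions of $B'$ and $B$. By \eqref{apr}, the first term is $\prec\|B\|_1\Phi^2L/p$. By \eqref{shift}, the second is $\prec\|B\|_1(1+p/L)\Phi^{5/2}$. Take $p=\lceil L\Phi^{-1/4}\rceil$.
\end{proof}

\begin{proof}[Proof of \eqref{flat}]
Consider the Hermitian multiplier
\[
\phi=\sum_{0<|l|<L}\Big(\frac1{|l|}-\frac1L\Big)e^{2\pi\ii lx/K}U^l .
\]
We have $\|\phi\|\lesssim\log N$ and
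\begin{equation}\label{nuc}
\|(1-P)\phi P\|_1+\|(1-P_N)\phi P_N\|_1\lesssim(\log N)^2 .
\end{equation}
To see this, let $\phi_n$ be the part of $\phi$ with $n\le l<2n$, or with $n\le-l<2n$. In both matrices it is compressed to two arcs of length at most $2n$. Expanding it in the $d_xd_x^*$, its contribution is at most $2nK^{-1}\sum_x|\phi_n(x)|$, which is $O(\log N)$ by \eqref{bv}. Summing over dyadic $n$ gives \eqref{nuc}.

We have $y=H(u+Vy)$. By (S1), $\phi H$ is Hermitian, so $(u+Vy)^*\phi y$ is real. This is the conservation law
\begin{equation}\label{cons}
\im(u^*\phi y)=\im(y^*\Pi\phi Vy)+\im\big(y^*(1-\Pi)\phi Vy\big).
\end{equation}
The left side is the imaginary part of $T(\phi u,u)$, which is $\prec1$. The first term on the right is $O(\eta_s\|\phi\|\,\|\Pi y\|^2)$, which is $\prec1$ by \eqref{ward}.

In the last term, consider the contributions of the column space and of the series $m_0$. They are $\prec1$, by \eqref{nuc}, the singular value decomposition, and the bound $T(u',u)\prec1$ for admissible $u'$. The other series contribute
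\[
(M-1)\im\big(v\Tr((1-P)\phi PJ)\big)=-(M-1)\im\big(\gamma_r\Tr((1-P)\phi PY)\big).
\]
Therefore
\begin{equation}\label{fl}
\im\big(\gamma_r\Tr((1-P)\phi PY)\big)\prec1/M .
\end{equation}

For $|l|<L$, the matrix $(1-P)U^lP$ has exactly $|l|$ nonzero entries. Hence $(1-P)\phi P$ has the same diagonal sums as $a_xa_x^*-P/L$. By Lemma \ref{G2} and \eqref{nuc},
\[
\Tr((1-P)\phi PY)-\big(Y(a_x,a_x)-L^{-1}\Tr(PY)\big)\prec\Phi^{9/4}.
\]
The quantity in the large parentheses is real, and $\im\gamma_r\asymp1$. By \eqref{fl}, this quantity is $\prec M^{-1}+\Phi^{9/4}$. Since $PJP=|\gamma_r/v|^2PYP$, we obtain \eqref{flat}.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{boot}

Let $\Phi_s=(M^{-1}+(N\eta_s)^{-1})^{1/2}$. By \eqref{regime}, there is $\tau>0$ such that $\Phi_s\le N^{-\tau}$ for all $s$ and all large $N$. Put
\[
\delta=\tau/10,\qquad\kappa_0=N^\delta,\qquad\Psi_0=N^{\delta-\tau/2}.
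\]

\textbf{First step: self-improvement.} Suppose that \eqref{hyp} holds on $[0,s_1]$ with $(\kappa_0,\Psi_0)$. We claim that
\begin{equation}\label{goal}
(T_s-T_s^0)(u,u')\prec\Phi_{s_1}\qquad(s\le s_1,\ u,u'\text{ admissible}).
\end{equation}
Proposition \ref{P1} gives the bound $\Phi=N^{-\tau/5}$. Given a bound $\Phi$, Proposition \ref{P2}, applied to $T$ and $T^*$, gives \eqref{hyp} with $\kappa=1$ and $\Psi=\Phi_{s_1}+\Phi^{9/8}$. Proposition \ref{P1} then replaces $\Phi$ by $\Phi_{s_1}+\Phi^{9/8}$. A bounded number of iterations proves \eqref{goal}.

\textbf{Second step: initialization.} For admissible $u,u'$, Gaussian tail bounds give $H(u,u')\prec1$ and $\|\Pi Hu\|\prec1$. When $\eta_s\ge N^{-\delta}$, the formula $T=H-HGH$ thus gives $T(u,u')\prec N^\delta$. By \eqref{ward} and \eqref{sphere}, the entries in the second part of \eqref{hyp} are $\prec N^\delta M^{-1/2}$. So \eqref{hyp} holds with $(\kappa_0,\Psi_0)$ at these times.

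\textbf{Third step: induction.} Assume \eqref{goal} up to a time $s_0$ with $\eta_{s_0}\le N^{-\delta}$. Let $s\in[s_0,1]$ satisfy $\eta_s\ge N^{-\delta}\eta_{s_0}$. Put
\[
V'=\sqrt{s_0/s}\,V_{s_0},\qquad T'=H_s(1-V'H_s)^{-1}.
\]
By Brownian scaling, $\sqrt{s_0/s}\,T'$ has the law of $T_{s_0}$. Also $\|V_s-V'\|\lesssim\eta_{s_0}$. By \eqref{res}, and \eqref{ward} for $T_s$ and $T'$, all vectors $u,u'$ satisfy
\begin{equation}\label{harn}
|(T_s-T')(u,u')|^2\lesssim N^\delta\,|T'(u,u)|\,|T_s(u',u')| .
\end{equation}
For admissible vectors, the choice $u=u'$ gives $T_s(u,u)\prec N^\delta$. It follows that $T_s(u,u')\prec N^\delta$.

The $M\times M$ matrix $(T'(a_x^m,a_x^{m'}))_{m,m'}$ has norm $\prec MN^{-\tau}$, because its off-diagonal entries are $\prec N^{-\tau}$. Taking the supremum in \eqref{harn} over $u=\omega\otimes a_x$, with $\omega$ a unit vector of $\C^M$, we get for admissible $u'$
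\[
\sum_m|T_s(a_x^m,u')|^2\prec MN^{2\delta-\tau}.
\]
The same holds for $T_s^*$. By \eqref{sphere}, \eqref{hyp} holds at time $s$ with $(\kappa_0,\Psi_0)$.

After at most $1/\delta+1$ such steps, \eqref{goal} holds with $s_1=1$. At $s=1$, the diagonal blocks of $G$ are $\zeta Q$ and $\zeta\tilde Q$, and its upper right block is $QW$. The first assertion of the theorem therefore follows from \eqref{GT}. The second follows from $|u^*u_j|^2\le\eta\im Q(\lambda_j+\ii\eta)(u,u)$ with $\eta=N^{-1+\epsilon}$, and from the same inequality for $v_j$. \qed

\section{Equidistribution of the singular vectors in frequency}\label{que}

From now on, $I$ contains $E_0$ in its interior. Let
\[
P_x=I_M\otimes a_xa_x^*,\qquad A_x=LP_x-I_{ML},
\]
and let $\langle\cdot\rangle$ denote the average over $x\in\mathbb Z_K$. Then $\langle A_x\rangle=0$ and $\langle b_xb_x^*\rangle=I_N/N$. Theorem \ref{local} implies that every interval of length $1/N$ in $I$ contains $\prec1$ eigenvalues, and that
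\begin{equation}\label{deloc}
|u_j^*a_x^m|^2+|v_j^*b_x|^2\prec1/N,\qquad A_x(u_j,u_k)\prec1\qquad(\lambda_j,\lambda_k\in I).
\end{equation}
Let $n=N^\theta$, with $\theta>0$ so small that $n^2\le M$ and $n^{9/8}\le N\ell_N$. Define
\[
\Delta_x(E)^2=\sum_{j,k:\ |\lambda_j-E|,\,|\lambda_k-E|\le n^{1/16}/N}|A_x(u_j,u_k)|^2 .
\]

\begin{proposition}\label{P3}
Uniformly in $x$,
\[
\frac1{2\ell_N}\int_{E_0-\ell_N}^{E_0+\ell_N}\Delta_x(E)^2\,dE\prec n^{-1/16}.
\]
\end{proposition}

\begin{proof}
Let $\eta=n/N$ and $\eta'=n^{9/8}/N$. It suffices to bound the average over $[E_1-\eta',E_1+\eta']$, for $|E_1-E_0|\le\ell_N$.

Apply \eqref{flat} at $s=1$ and $\im z=\eta$, where $\Phi^2\asymp1/n$, with $u=a_{x'}^{m_0}$. The missing term $m=m_0$ is $\prec1/M$ and can be restored. Averaging over $m_0$ gives $N^{-2}\Tr(LP_{x'}Q^*A_xQ)\prec n^{-9/8}$. Subtracting the average over $x'$ from the value at $x'=x$,
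\begin{equation}\label{pm}
N^{-2}\Tr(A_xQ^*A_xQ)\prec n^{-9/8}.
\end{equation}

Next, let $F(z)=N^{-2}\Tr(A_xQA_xQ)$. Expanding $A_x$ and using Theorem \ref{local} together with $\|Qu\|^2=\im Q(u,u)/\im z$, we find $F(z)\prec\Phi(z)^2$. Choose a smooth $\chi\ge0$ that equals $1/\eta'$ for $|E-E_1|\le3\eta'$, vanishes for $|E-E_1|\ge4\eta'$, and satisfies $|\chi^{(k)}|\lesssim\eta'^{-1-k}$ for $k\le2$. In Taylor's formula
\[
F(E+\ii\eta)=F(E+\ii\eta')+\ii(\eta-\eta')F'(E+\ii\eta')-\int_\eta^{\eta'}(y-\eta)F''(E+\ii y)\,dy,
\]
we integrate against $\chi$ and move the derivatives onto $\chi$. This gives
\begin{equation}\label{pp}
\int\chi(E)F(E+\ii\eta)\,dE\prec\frac1M+\frac1{N\eta'}\lesssim n^{-9/8}.
\end{equation}

We have
\[
2\Tr(A_x\im Q\,A_x\im Q)=\Tr(A_xQ^*A_xQ)-\re\Tr(A_xQA_xQ).
\]
The spectral expansion of the left side has nonnegative terms. Thus \eqref{pm} and \eqref{pp} imply
\[
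\int\chi(E)\sum_{|\lambda_j-E|,\,|\lambda_k-E|\le\eta}|A_x(u_j,u_k)|^2\,dE\prec n^{7/8}.
\]
A pair $(j,k)$ enters $\Delta_x(E)^2$ for a set of $E$ of measure at most $2n^{1/16}/N$. If it does so for some $|E-E_1|\le\eta'$, it enters the last integral, with weight $1/\eta'$, on a set of measure at least $n/N$. The average is therefore $\prec n^{1/16-1+7/8}=n^{-1/16}$.
\end{proof}

\section{The microscopic loop equations}\label{loop}

Let $E$ be as in Theorem \ref{main}; expectations now include the average over $E$. Write $\rho=\rho_N(E)$ and $X_j=\pi\rho N(\lambda_j-E)$. For $\omega\in\C\setminus\mathbb R$, put $z(\omega)=E+\omega/(\pi\rho N)$ and
\[
f_N(\omega)=\frac1{\pi\rho}\Big(\frac1N\Tr Q(z(\omega))+\frac{E+c-1}{2E}\Big)=\sum_j\frac1{X_j-\omega}+\frac{E+c-1}{2\pi\rho E}.
\]
Square brackets denote divided differences, so that
\[
f_N[\omega,\omega',\omega']=\sum_j(X_j-\omega)^{-1}(X_j-\omega')^{-2}.
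\]

\begin{proposition}\label{P4}
Fix $\omega,\omega_1,\dots,\omega_k\in\C\setminus\mathbb R$, and let $F$ be a fixed polynomial in $f_N(\omega_1),\dots,f_N(\omega_k)$, with partial derivatives $\partial_iF$. Then
\begin{equation}\label{LE}
\E\big[(f_N(\omega)^2+1)F\big]+\sum_{i=1}^k\E\big[f_N[\omega,\omega_i,\omega_i]\,\partial_iF\big]\longrightarrow0 .
\end{equation}
If $L=1$, this also holds with $E=E_0$.
\end{proposition}

\begin{proof}
Write $z=z(\omega)$, $z_i=z(\omega_i)$ and $Q=Q(z)$. We have $W=\sqrt{L/K}\sum_{m,x}\xi_{m,x}a_x^mb_x^*$. Integrating by parts in $\E[\Tr(WW^*Q)F]$, and using $W^*QW=1+z\tilde Q$, we obtain
\begin{multline*}
\E\Big[\Big(ML+z\Tr Q+z\big\langle\tilde Q(b_x,b_x)\Tr(LP_xQ)\big\rangle\Big)F\Big]\\
+\frac1{\pi N}\sum_i\E\Big[\rho^{-1}\big\langle b_x^*W^*Q\,LP_x\,Q(z_i)^2Wb_x\big\rangle\,\partial_iF\Big]=0 .
\end{multline*}
This identity holds for each fixed $E$. We divide it by $NE\pi^2\rho^2$ before averaging over $E$, and write $LP_x=I+A_x$.

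First consider the terms coming from $I$. With $t=N^{-1}\Tr Q$, we have $\Tr\tilde Q=Nt-N(1-c)/z$. The first parenthesis becomes $N(zt^2+(z+c-1)t+c)$. If $z$ is replaced by $E$ in its coefficients, this equals $NE\pi^2\rho^2(f_N(\omega)^2+1)$. In the second line, we get
\[
N^{-1}\Tr(WW^*QQ(z_i)^2)=N^{-1}\big(z\Tr(QQ(z_i)^2)+\Tr Q(z_i)^2\big).
\]
The bound on the number of eigenvalues in short intervals shows that $f_N$ and its divided differences are $\prec1$. These terms therefore give the left side of \eqref{LE}, up to $o(1)$.

By \eqref{deloc}, $\tilde Q(b_x,b_x)\prec1$. The terms coming from $A_x$ are thus bounded by quantities $\prec1$ times averages of the moduli of
\[
\mathcal E_1=\frac1N\Tr(A_xQ(z)),\qquad\mathcal E_2=\frac1{N^2}\,b_x^*W^*Q(z)A_xQ(z_i)^2Wb_x .
\]
They vanish if $L=1$. In general, by Proposition \ref{P3}, it suffices to show that
\begin{equation}\label{err}
|\mathcal E_1|+|\mathcal E_2|\prec\Delta_x(E)+n^{-1/64}.
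\end{equation}

Let $n_1=n^{1/32}$, $n_2=n^{1/16}$ and $z'=E+\ii n_1/N$. By \eqref{deloc}, the vectors $Q(w)a_x^m$ and $Q(w)Wb_x$ have norms $\prec\sqrt N$ for $w\in\{z,z',z_i\}$.

Replace $Q(z)$ by $Q(z')$ in $\mathcal E_1$ and $\mathcal E_2$. Theorem \ref{local} then bounds $\mathcal E_1$ by $n_1^{-1/2}$. In $\mathcal E_2$, the part with $LP_x$ is
\[
\frac L{N^2}\sum_m\big(b_x^*W^*Q(z')a_x^m\big)\big((a_x^m)^*Q(z_i)^2Wb_x\big)\prec\frac{ML}{N^2}\,n_1^{-1/2}N\lesssim n_1^{-1/2}.
\]
The part with $I$ is at most $N^{-2}\|Q(z')\|\,\|Q(z_i)Wb_x\|^2\prec1/n_1$.

It remains to treat $Q(z)-Q(z')$. With $r_j=1+N|\lambda_j-E|$, its eigenvalues are $O(Nn_1/(r_j(r_j+n_1)))$. By \eqref{deloc}, the eigenvalues in $I$ contribute to $\mathcal E_1$ and $\mathcal E_2$ amounts that are respectively dominated, in the sense of $\prec$, by
\[
\sum_j\frac{n_1|A_x(u_j,u_j)|}{r_j(r_j+n_1)}\qquad\text{and}\qquad\sum_{j,k}\frac{n_1|A_x(u_j,u_k)|}{r_j(r_j+n_1)r_k^2}.
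\]
The indices that appear in $\Delta_x(E)$ contribute $\prec\Delta_x(E)$, by the Cauchy-Schwarz inequality and $\sum_jr_j^{-2}\prec1$. The other indices in $I$ contribute $\prec n_1/n_2$, by \eqref{deloc}.

For the eigenvalues outside $I$, we use $\|A_x\|\le L$. Their contribution to $\mathcal E_1$ is $O(n_1/M)$. On their spectral subspace, $(Q(z)-Q(z'))W$ has norm $O(n_1/N)$ and $Q(z_i)^2W$ has norm $O(1)$. Their contribution to $\mathcal E_2$ is therefore $\prec Ln_1N^{-3/2}$. This proves \eqref{err}.
\end{proof}

\section{Convergence towards the sine process}\label{sine}

\begin{lemma}\label{mom}
There is an absolute constant $C_0$ such that, for every integer $q\ge1$ and every nonreal $\omega$,
\begin{equation}\label{subg}
\limsup_N\big\|f_N(\omega)-\ii\operatorname{sign}(\im\omega)\big\|_{L^{2q}}\le C_0\sqrt q/|\im\omega| .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, take $y=\im\omega>0$. Let $h=|f_N(\omega)^2+1|$ and apply \eqref{LE} with
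\[
F=(f_N(\omega)^2+1)^{q-1}(f_N(\bar\omega)^2+1)^q .
\]
Both divided differences are at most $\im f_N(\omega)/y^2$ in modulus, and $|f_N(\omega)|^2\le1+h$. Hence
\[
\E h^{2q}\le4qy^{-2}\,\E[h^{2q-2}(1+h)]+o(1),
\]
so that $\limsup\|h\|_{L^{2q}}\lesssim\sqrt q/y+q/y^2$. Since $\im f_N(\omega)\ge0$, we have $|f_N(\omega)-\ii|\le\min(h,\sqrt h)$. Use the first bound if $q\le y^2$ and the second otherwise.
\end{proof}

The functions $f_N$ map $\C^+$ to itself, and $f_N(\ii)$ is tight. They are therefore tight for locally uniform convergence on $\C\setminus\mathbb R$. Along a subsequence on which $f_N$ converges in law to some $f$, the measures $\sum_j\delta_{X_j}$ converge in law, vaguely, to the measure in the Nevanlinna representation of $f$. That measure is integer valued. Hence $f$ is meromorphic, with real poles and negative integer residues. By uniform integrability, $f$ satisfies \eqref{subg}, and it satisfies \eqref{LE} with equality to zero.

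\begin{lemma}\label{uniq}
These properties determine the law of $f$.
\end{lemma}

\begin{proof}
There is a real entire function $\mathcal D$ with real zeros such that $\mathcal D'/\mathcal D=-f$. The modulus $|\mathcal D(x+\ii y)|$ is even in $y$ and nondecreasing in $|y|$. Fix $k$, assign one of the two half-planes to each of $w_1,\dots,w_k$, and put
\[
\mathcal Z=\prod_{j=1}^k\frac{\mathcal D(z_j)}{\mathcal D(w_j)},\qquad\mathcal F=\E\,\mathcal Z .
\]
Write $x=(z_1,\dots,z_k,w_1,\dots,w_k)$. Put $\varepsilon_j=1$ for the $z$-coordinates and $\varepsilon_j=-1$ for the $w$-coordinates.

\textbf{First step: growth.} If each $z_j$ lies in the half-plane of $w_j$, then $\mathcal Z=\exp(-\sum_j\int_{w_j}^{z_j}f)$. By \eqref{subg}, the exponent is sub-Gaussian. The properties of $|\mathcal D|$ then show that $\mathcal F$ is holomorphic for all $z\in\C^k$.

The integral of $|d\omega|/|\im\omega|$ along a path is invariant under dilations. Reflecting $z_j$ if necessary and using \eqref{subg} again, we get, for fixed $x$ with nonreal coordinates and $R\ge1$,
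\begin{equation}\label{growth}
|\mathcal F(Rx)|\le C(x)\exp\Big(R\sum_j\varepsilon_j|\im x_j|\Big).
\end{equation}

\textbf{Second step: differential equations.} Again let $z_j$ lie in the half-plane of $w_j$. The loop equations apply to the powers of $\sum_j\int_{w_j}^{z_j}f$, and by \eqref{subg} to its exponential. They give
\[
\E\Big[\Big(f(\omega)^2+1-\sum_j\varepsilon_jf[\omega,x_j]\Big)\mathcal Z\Big]=0 .
\]
For $\omega=x_r$, this reads
\begin{equation}\label{pde}
\partial_r^2\mathcal F+\sum_{j\ne r}\varepsilon_j\frac{\varepsilon_r\partial_r\mathcal F-\varepsilon_j\partial_j\mathcal F}{x_r-x_j}+\mathcal F=0,\qquad1\le r\le2k .
\end{equation}
Near a point with distinct coordinates, \eqref{pde} expresses every derivative through those that are of order at most one in each variable. The space of solutions thus has dimension at most $2^{2k}$.

For $S\subset\{1,\dots,2k\}$, let $\sigma_j=1$ on $S$ and $\sigma_j=-1$ elsewhere, and put
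\[
\mathcal F_S=\exp\Big(\ii\sum_j\sigma_j\varepsilon_jx_j\Big)\prod_{j\in S,\ l\notin S}(x_j-x_l)^{-\varepsilon_j\varepsilon_l}.
\]
These functions solve \eqref{pde}. To check this, let $p(X)=\sum_{l\notin S}\varepsilon_l/(X-x_l)$ and $q(X)=\sum_{j\in S}\varepsilon_j/(X-x_j)$. Then $\varepsilon_j\partial_j\log\mathcal F_S$ equals $\ii-p(x_j)$ for $j\in S$, and $-\ii-q(x_j)$ for $j\notin S$. For $r\in S$, equation \eqref{pde} reduces to
\[
\sum_{j\in S}\varepsilon_jp[x_r,x_j]=\sum_{l\notin S}\frac{\varepsilon_lq(x_l)}{x_r-x_l},
\]
and both sides equal $\sum_{j\in S,\,l\notin S}\varepsilon_j\varepsilon_l/((x_r-x_l)(x_l-x_j))$. The case $r\notin S$ is symmetric.

The $\mathcal F_S$ are linearly independent, because their exponential factors are distinct. Hence $\mathcal F=\sum_SC_S\mathcal F_S$ for some constants $C_S$. By analytic continuation, this holds for all $z\in\C^k$ and all $w$ in the given half-planes, with distinct coordinates.

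\textbf{Third step: the coefficients.} Let $e_S=\sum_{j\in S}\varepsilon_j$. As a function of $R$, $|\mathcal F_S(Rx)|$ is proportional to
\[
R^{e_S^2}\exp\Big(-R\sum_j\sigma_j\varepsilon_j\im x_j\Big).
\]
Suppose that $C_S\ne0$. Choose $x$ such that $\sigma_j\im x_j<0$ for every $z$-coordinate, and such that the exponential rates of all the $\mathcal F_{S'}$ are distinct.

The rate of $\mathcal F_S$ is then at least the rate in \eqref{growth}. Equality holds exactly when the $w$-coordinates in $S$ are those in the lower half-plane. By \eqref{growth}, no term with a nonzero coefficient has a larger rate than that in \eqref{growth}. So equality holds, $\mathcal F_S$ is the dominant term, and \eqref{growth} also forces $e_S=0$.

The sets $S$ that remain are permuted transitively by the permutations of $z_1,\dots,z_k$. Since $\mathcal F$ is symmetric in these variables, their coefficients are equal. The common value is fixed by $\mathcal F=1$ at $z=w$. Thus $\mathcal F$ is uniquely determined.

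Differentiating once in each $z_j$ at $z=w$ determines $\E\prod_jf(w_j)$ for all nonreal $w_j$. As $\overline{f(w)}=f(\bar w)$, and the values of $f$ are sub-Gaussian, these moments determine the law of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{uniq}, the process $\sum_j\delta_{X_j/\pi}$ converges in distribution, and its limit is the same for all sequences that satisfy \eqref{LE}. One such sequence is $L=1$, $M=N$, at a fixed energy in $(0,4)$. This is the complex Wishart ensemble, whose rescaled eigenvalues at such an energy converge to the sine process \cite{NW,BP}. The limit is therefore the sine process.

The number of points $X_j$ in a fixed bounded interval is at most a constant times $\im f_N(\ii)$. By Lemma \ref{mom}, all its moments stay bounded, so the correlation measures converge as well.

Finally, assume $L\ge N^\epsilon$, and apply the result just proved with $\ell_N=N^{-1+\epsilon/4}$. Up to a dilation that tends to $1$, the process of $W$ at $E$ is the process of $\sqrt{E_0/E}\,W$ at $E_0$. The matrix $W$ depends on $O(MN)$ independent Gaussian variables. The total variation distance between the laws of $W$ and $\sqrt{E_0/E}\,W$ is therefore
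\[
O\big(\ell_N\sqrt{MN}\big)=O\big(N^{\epsilon/4}L^{-1/2}\big)=O(N^{-\epsilon/4}).
\]
This gives convergence in distribution at $E_0$. The numbers of points in bounded intervals are $\prec1$, so it also gives convergence of the correlation measures.
\end{proof}

\end{document}
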